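\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vrcless}[2]{\mathbf{VR}_<(#1;#2)}
\newcommand{\vrcleq}[2]{\mathbf{VR}_\leq(#1;#2)}
\newcommand{\vrc}[2]{\mathbf{VR}(#1;#2)}

\begin{document}
\title{Vietoris--Rips complexes of ellipses: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an ellipse with semi-axes $1$ and $a$, where $1<a\le\sqrt2$. Adamaszek, Adams, and Reddy found the homotopy types of the Vietoris--Rips complexes of $Y$, and the behavior of the inclusions between them, up to the scale of the largest inscribed equilateral triangle. We give a short proof of their full theorem from calculus and textbook homotopy theory. The simplices that do not surround the center of $Y$ form a homotopy circle, and the whole complex deformation retracts onto this subcomplex with at most six equilateral triangles attached. A closed formula for the side lengths of inscribed equilateral triangles tells us how many. The proof needs no classification of cyclic graphs, no dynamical systems, and no computer algebra.
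\end{abstract}
\maketitle

\section{Introduction}

Given a metric space $X$ and a scale $r>0$, the finite subsets of $X$ of diameter less than $r$ form the Vietoris--Rips complex $\vrcless{X}{r}$. Allowing diameter equal to $r$ gives a second complex, $\vrcleq{X}{r}$. Two results explain much of the interest in these complexes when $X$ is infinite.
\begin{itemize}
\item[(i)] At small scales they recover the homotopy type of a closed Riemannian manifold \cite{Hausmann}.
\item[(ii)] For compact $X$, their persistent homology over all scales is the limit of the persistent homology of denser and denser finite samples \cite{CDO}.
\end{itemize}
Explicit computations beyond the small scales of (i) are scarce. Adamaszek and Adams settled the case of the circle \cite{AA}, and Adamaszek, Adams, and Reddy \cite{AAR} then took up the ellipse
\[ Y=\{(x,y)\in\R^2~|~(x/a)^2+y^2=1\},\qquad 1<a\le\sqrt2, \]
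with the Euclidean metric. We fix such an ellipse \emph{of small eccentricity} throughout, and put
\[ r_1=\frac{4\sqrt3\,a}{a^2+3},\qquad r_2=\frac{4\sqrt3\,a^2}{3a^2+1}. \]
Our purpose is to give a simpler proof of their main result \cite[Theorem~7.3]{AAR}.

\vspace{2mm}
\noindent{\bf Main Theorem (Theorem~\ref{thm:main}).} Up to scale $r_2$, the Vietoris--Rips complexes of $Y$ have the following homotopy types.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & 0<r<r_1 & r=r_1 & r_1<r<r_2 & r=r_2\\ \hline
\vrcless{Y}{r} & S^1 & S^1 & S^2 & S^2\\
\vrcleq{Y}{r} & S^1 & S^2 & \bigvee^5S^2 & \bigvee^3S^2
\end{array}
\]
Moreover, for $0<r<\tilde r\le r_2$:
\begin{itemize}
\item[(a)] $\vrcless{Y}{r}\hookrightarrow\vrcless{Y}{\tilde r}$ is a homotopy equivalence if $\tilde r\le r_1$ or $r_1<r$;
\item[(b)] $\vrcleq{Y}{r}\hookrightarrow\vrcleq{Y}{\tilde r}$ is a homotopy equivalence if $\tilde r<r_1$;
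\item[(c)] $\vrcleq{Y}{r}\hookrightarrow\vrcleq{Y}{\tilde r}$ has rank one on $H_2(-;\F)$, for every field $\F$, if $r_1\le r$.
\end{itemize}
\vspace{2mm}

The proof in \cite{AAR} starts from the homotopy classification of clique complexes of finite cyclic graphs, with explicit bases for their homology \cite{AA}. It then develops a dynamical theory of infinite cyclic graphs and passes to a homotopy colimit over a specially built family of finite subgraphs. On the geometric side, it shows that each point of $Y$ lies on a unique inscribed equilateral triangle, proves that the side length varies continuously, and finds its extrema by a computer elimination of five variables from six polynomial equations.

We know of no other proof of the theorem. Later work on regular polygons \cite{ACJS} and on ellipses at larger scales \cite{ACRTYY} builds on the same theory of cyclic graphs. M\'emoli and Wang \cite{MW} give a general Morse-theoretic criterion for an inclusion $\vrcless{X}{r}\hookrightarrow\vrcless{X}{\tilde r}$ to be a homotopy equivalence, but the criterion does not identify the homotopy types.

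We work directly with the infinite complex, in a coordinate on $Y$ for which the points with parameters $t$, $t+\frac{2\pi}3$, $t+\frac{4\pi}3$ always form an equilateral triangle. Its side length $s(t)$ is given by
\begin{equation}\label{eq:s}
\frac1{s(t)^2}=\frac{\cos^23t}{r_1^2}+\frac{\sin^23t}{r_2^2}.
\end{equation}
The simplices that do not surround the origin form a homotopy circle. Every other simplex lies in one of $n$ disjoint contractible subcomplexes, where $n$ is read off from \eqref{eq:s}. Each of these subcomplexes caps the circle as a disk would, so for $n\ge1$ we obtain a wedge of $n-1$ two-spheres.

Several ideas are borrowed. The cyclic property of the Vietoris--Rips graph and the role of the side length function come from \cite{AA,AAR}. The vertex sets of our $n$ subcomplexes appear in \cite{AAR} as periodic orbits and invariant sets of permanently fast points. Adamaszek, Adams, and Frick separate the simplices surrounding the origin from the rest in their study of metric thickenings of spheres at the first critical scale \cite[Theorem~5.4]{AAF}, and Moy describes the thickenings of the circle by attaching cells \cite{Moy}. Virk uses equidistant triples to fill loops in Rips complexes and so obtains two-dimensional classes \cite{Virk}. The contraction in Lemma~\ref{lem:contractible} is in the spirit of Hausmann's crushings \cite[Proposition~2.2]{Hausmann}. Finally, the centers of the equilateral triangles inscribed in an ellipse are known to trace a second ellipse (see \cite{Stanev} and its use in \cite{GHR}), and the formula in Lemma~\ref{lem:triangles} is a parametrized form of that fact. No result of these papers is assumed below.

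Section~\ref{sec:prelim} fixes notation and lists the standard facts we use. Section~\ref{sec:cyclic} identifies the homotopy circle, Section~\ref{sec:geometry} contains two calculations about the ellipse, and Section~\ref{sec:VR} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Simplicial complexes}
We use the same symbol for a complex and its realization, which carries the CW topology. The subcomplex of $K$ induced on a vertex set $X$ is $K[X]$. A \emph{clique} in a graph is a set of pairwise adjacent vertices. We write $\vrc{Y}{r}$ when an argument applies to both conventions $<$ and $\le$.

\subsection*{Topological spaces}
Besides elementary covering space theory we need four facts. For the first three see \cite[Theorem~4.5, Corollary~0.20, and Proposition~0.17]{Hatcher}.
\begin{itemize}
\item[(T1)] A map of connected CW complexes that is an isomorphism on all homotopy groups is a homotopy equivalence. In particular, a nonempty complex is contractible if the inclusion of each finite subcomplex is null-homotopic.
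\item[(T2)] A CW complex deformation retracts onto any subcomplex whose inclusion is a homotopy equivalence, keeping that subcomplex fixed.
\item[(T3)] Collapsing a contractible subcomplex to a point is a homotopy equivalence.
\item[(T4)] Let $\varphi,\psi$ be self-maps of the vertex set of $K$ such that $\varphi(\sigma)\cup\psi(\sigma)\in K$ for all $\sigma\in K$. Then $\varphi$ and $\psi$ are simplicial, and are homotopic along straight lines.
\end{itemize}

\subsection*{Conventions for the ellipse}
A \emph{parametrization} is a map $p\colon\R\to Y$ that induces a counterclockwise homeomorphism $\R/2\pi\Z\to Y$ and satisfies $p(t+\pi)=-p(t)$. One example is $t\mapsto(a\cos t,\sin t)$. A closed arc of $Y$ is \emph{minor} if it contains no antipodal pair. In every parametrization, the minor arcs are the images of the closed intervals of length less than $\pi$. A finite subset of $Y$ lies in a minor arc if and only if it lies strictly on one side of a line through the origin, that is, if and only if its convex hull misses the origin.

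Antipodal points of $Y$ are at distance at least $2$. We also have $r_1<r_2<2$, since
\[ \frac{r_2}{r_1}=1+\frac{(a-1)^3}{3a^2+1}\qquad\mbox{and}\qquad r_2=\frac{4\sqrt3}{3+a^{-2}}\le\frac{8\sqrt3}{7}<2. \]

\section{Cyclic graphs and minor arcs}\label{sec:cyclic}

The graphs below are those cyclic graphs of \cite{AA,AAR} whose edges are directed along minor arcs.

\begin{definition}
A graph $G$ with vertex set $Y$ is \emph{cyclic} if no antipodal points are adjacent and every minor arc with adjacent endpoints is a clique. We let $A(G)$ be the complex of all finite cliques that lie in a minor arc. A set $X\subseteq Y$ is \emph{encircling} for $G$ if some finite subset of $X$ cuts $Y$ into minor arcs, each with adjacent endpoints.
\end{definition}

\begin{lemma}\label{lem:circle}
If $G$ is cyclic and $X$ is encircling for $G$, then $A(G)[X]\simeq S^1$. If in addition $\widetilde G\supseteq G$ is cyclic and $X\subseteq\widetilde X\subseteq Y$, then $A(G)[X]\hookrightarrow A(\widetilde G)[\widetilde X]$ is a homotopy equivalence.
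\end{lemma}

\begin{proof}
Fix a parametrization $p$. Let $L$ be the complex of finite sets $\tau\subseteq p^{-1}(X)$ of diameter less than $\pi$ for which $p(\tau)$ is a clique. A simplex of $A(G)[X]$ lifts uniquely to $L$ once a lift of one vertex is chosen. Hence $p\colon L\to A(G)[X]$ is a regular covering with deck group $2\pi\Z$.

We claim $L$ is contractible. Take finitely many vertices of $L$, and add all lifts, within a long interval, of a finite set witnessing that $X$ is encircling. Since $G$ is cyclic, we get points $x_1<\dots<x_m$ with consecutive ones adjacent in $L$. If $m>1$ and $x_k$ is the last neighbor of $x_1$ in this list, then $\{x_1,\dots,x_k\}$ is a simplex, again since $G$ is cyclic. It is the only maximal simplex of $L[\{x_1,\dots,x_m\}]$ containing $x_1$, so this complex deformation retracts onto $L[\{x_2,\dots,x_m\}]$. By induction it is contractible, and the claim follows from (T1).

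Thus $A(G)[X]$ is connected, with fundamental group $\Z$ and no higher homotopy groups, and likewise for $A(\widetilde G)[\widetilde X]$. The inclusion of their covers commutes with translation by $2\pi$, so the inclusion of the complexes is an isomorphism on $\pi_1$. Both statements now follow from (T1).
\end{proof}

\section{Two geometric lemmas for the ellipse}\label{sec:geometry}

The \emph{chord length} of an arc is the distance between its endpoints.

\begin{lemma}\label{lem:chord}
If a minor arc of $Y$ has chord length less than $2$, then every proper subarc has strictly smaller chord length.
\end{lemma}

\begin{proof}
Put $b=a^2-1\le1$. In the parametrization $(a\cos t,\sin t)$, the arc $m-h\le t\le m+h$ with $0<h<\frac\pi2$ has chord length
\[ \ell=2\sin h\,\sqrt{1+b\sin^2m}. \]
The condition $\ell<2$ says that $\cot^2h>b\sin^2m$, and so it implies
\[ \frac{\partial\log\ell}{\partial h}=\cot h>\sqrt b\,|\sin m|\ge\frac{b\,|\sin m\cos m|}{1+b\sin^2m}=\Bigl|\frac{\partial\log\ell}{\partial m}\Bigr|. \]
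Moving one endpoint inward moves $(h,m)$ in a direction $(-1,\pm1)$. Along such a motion $\ell$ has negative derivative whenever $\ell<2$. Hence if $\ell$ starts below $2$, it stays below $2$ and strictly decreases.
\end{proof}

Define $s\colon\R\to[r_1,r_2]$ by \eqref{eq:s}. This function is even, has period $\frac\pi3$, and increases strictly from $r_1$ to $r_2$ on $[0,\frac\pi6]$.

\begin{lemma}\label{lem:triangles}
There is a parametrization $p$ of $Y$ such that, for every $t$, the points $p(t)$, $p(t+\frac{2\pi}3)$, $p(t+\frac{4\pi}3)$ form an equilateral triangle of side length $s(t)$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$, let $\mu=\frac14(1-a^{-2})$, and set
\[ w(t)=\mu(a^2\cos3t+i\sin3t),\qquad q(t)=e^{it}+w(t),\qquad p(t)=\frac{s(t)}{\sqrt3}\,q(t). \]
Clearly $p(t+\pi)=-p(t)$. Adding $\frac{2\pi}3$ to $t$ changes neither $s$ nor $w$, so the three points are equally spaced on a circle of radius $s(t)/\sqrt3$. They therefore form an equilateral triangle of side length $s(t)$.

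To see that $p(t)\in Y$, write $q(t)=x+iy$. Using $a^{-2}=1-4\mu$, we find
\begin{align*}
(x/a)^2+y^2&=(1-4\mu\cos^2t)+2\mu\cos2t+\mu^2(a^2\cos^23t+\sin^23t)\\
&=1-2\mu+\mu^2(a^2\cos^23t+\sin^23t)\\
&=(a^{-1}+a\mu)^2\cos^23t+(1-\mu)^2\sin^23t.
\end{align*}
Since $a^{-1}+a\mu=\sqrt3/r_1$ and $1-\mu=\sqrt3/r_2$, this equals $3/s(t)^2$, as required.

Finally, $\mu a^2\le\frac14$ gives $|w|\le\frac14<\sin\frac\pi6$ and $|w'|\le\frac34<\sin\frac\pi3$. So $q(t)$ makes an angle less than $\frac\pi6$ with $e^{it}$, and $q'(t)$ makes an angle less than $\frac\pi3$ with $ie^{it}$. The counterclockwise angle from $q$ to $q'$ therefore lies in $(0,\pi)$, and $\arg p=\arg q$ is strictly increasing. As it stays within $\frac\pi6$ of $t$, it gains exactly $2\pi$ over one period. Hence $p$ is a parametrization.
\end{proof}

\section{Vietoris--Rips complexes of the ellipse}\label{sec:VR}

Let $p$ be the parametrization of Lemma~\ref{lem:triangles}, and write
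\[ p_j(t)=p\bigl(t+\tfrac{2\pi j}3\bigr)\quad(j\in\Z/3),\qquad T(t)=\{p_0(t),p_1(t),p_2(t)\}. \]
Fix $0<r\le r_2$ and one of the two conventions, and let $K=K_r=\vrc{Y}{r}$. Since $r<2$, the $1$-skeleton $G$ of $K$ is cyclic by Lemma~\ref{lem:chord}. A fine subdivision shows that $Y$ is encircling for $G$. Let $A=A_r=A(G)$, and call a simplex of $K$ \emph{central} if it is not in $A$, that is, if its convex hull contains the origin. A central triangle cuts $Y$ into three minor arcs, and so is encircling.

\begin{definition}\label{def:block}
A \emph{block} is a set $B=\bigcup_{t\in J}T(t)\subseteq Y$, where $J$ is either
\begin{itemize}
\item a connected component of $\{t\in\R~|~s(t)<r\}$, or
\item in the $\le$ convention only, a single point $t$ with $s(t)=r$.
\end{itemize}
\end{definition}

The sets $J$ are pairwise disjoint and are permuted by translation by $\frac{2\pi}3$. The blocks correspond to the orbits of this translation, and distinct blocks are disjoint. Each $T(t)$ in a block is a central triangle of $K$.

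\begin{lemma}\label{lem:central}
Every central simplex lies in a block.
\end{lemma}

\begin{proof}
Consider first a central triangle. Write its vertices as $p(x_0),p(x_1),p(x_2)$ with $x_0<x_1<x_2<x_3=x_0+2\pi$, and put $t_j=x_j-\frac{2\pi j}3$. Then $p(x_j)\in T(t_j)$ and $t_3=t_0$. If all $t_j$ are equal, then the triangle is $T(t_0)$, which has diameter $s(t_0)$ and hence lies in a block.

Otherwise, let $\min_jt_j\le t\le\max_jt_j$. The closed walk $t_0,t_1,t_2,t_0$ has to climb from its minimum to its maximum, so for some $j$ we have $t_j\le t\le t_{j+1}$ and $t_j<t_{j+1}$. This means that
\[ \bigl[t+\tfrac{2\pi j}3,\ t+\tfrac{2\pi(j+1)}3\bigr]\subsetneq[x_j,x_{j+1}]. \]
Lemma~\ref{lem:chord} gives $s(t)<|p(x_{j+1})-p(x_j)|\le r$. Thus $t_0,t_1,t_2$ belong to one component of $\{s<r\}$, and again the triangle lies in a block.

Now let $\sigma$ be any central simplex. Triangulating its convex hull, we find a central triangle $\{x,y,z\}\subseteq\sigma$, which lies in a block $B$. Let $v$ be another vertex of $\sigma$, say on the minor arc between $x$ and $y$. The triangles $xvz$ and $vyz$ cover the convex quadrilateral $xvyz$, so one of them is central. Its block contains $z$ and therefore equals $B$. Hence $v\in B$.
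\end{proof}

\begin{lemma}\label{lem:contractible}
For every block $B$, the complex $K[B]$ is contractible.
\end{lemma}

\begin{proof}
Let $B$ arise from $J$. If $J$ is a point, then $K[B]$ is a simplex. Otherwise $J$ is an open interval of length at most $\frac\pi3$, since it avoids the points where $s=r_2$. Each point of $B$ is then $p_j(t)$ for a unique $j\in\Z/3$ and $t\in J$. For $t,u\in J$, the counterclockwise arc from $p_j(t)$ to $p_{j+1}(u)$ has parameter length $\frac{2\pi}3+u-t\in(\frac\pi3,\pi)$, so it is minor. Since $G$ is cyclic, we conclude:
\begin{itemize}
\item[(i)] Each $p_j(J)$ is a clique. Indeed, for $t<u$ in $J$ the point $p_j(u)$ lies on the minor arc between the adjacent points $p_j(t)$ and $p_{j+1}(t)$.
\item[(ii)] If $p_j(t)$ and $p_{j+1}(u)$ are adjacent, they remain so when $t$ is increased within $J$.
\end{itemize}

For $c\in J$, define $\varphi_c\colon B\to B$ by
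\[ \varphi_c(p_j(t))=p_j(\max\{t,c\}). \]
Since $s(c)<r$, the set $T(c)\cup T(c')$ is a simplex for all $c'\in J$ close enough to $c$. We claim that for such $c'$, the set $\varphi_c(\sigma)\cup\varphi_{c'}(\sigma)$ is a simplex whenever $\sigma\in K[B]$. Any two distinct indices in $\Z/3$ are consecutive. So by (i) it is enough to take $p_j(t),p_{j+1}(u)\in\sigma$ and $e,f\in\{c,c'\}$, and to show that
\[ p_j(\max\{t,e\})\quad\mbox{is adjacent to}\quad p_{j+1}(\max\{u,f\}). \]
If $u\ge f$, apply (ii) to the edge $\{p_j(t),p_{j+1}(u)\}$ of $\sigma$. If $u<f$, apply (ii) to the edge $\{p_j(e),p_{j+1}(f)\}$ of $T(c)\cup T(c')$. This proves the claim.

By (T4), each $\varphi_c$ is a simplicial self-map of $K[B]$, and its homotopy class is locally constant in $c$. As $J$ is connected, all $\varphi_c$ are homotopic. On a given finite subcomplex, $\varphi_c$ is the inclusion when $c\in J$ is small enough, and has image in the simplex $T(c)$ when $c\in J$ is large enough. Hence $K[B]$ is contractible by (T1).
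\end{proof}

\begin{proposition}\label{prop:retract}
Let $B_1,\dots,B_n$ be the blocks, and choose a triangle $T_k=T(t_k)\subseteq B_k$ in each. Then $K$ deformation retracts onto $A\cup T_1\cup\dots\cup T_n$, where each $T_k$ is regarded as a $2$-simplex. If $n=0$, then $K=A\simeq S^1$. If $n\ge1$, then $A\cup T_1$ is contractible, and collapsing it gives
\[ K\simeq\bigvee_{k=2}^nT_k/\partial T_k=\textstyle\bigvee^{n-1}S^2. \]
\end{proposition}

\begin{proof}
Let $T_k\subseteq X\subseteq Y$. By Lemma~\ref{lem:circle} and (T2), $A[X]$ deformation retracts onto $A[T_k]=\partial T_k$, and so $A[X]\cup T_k$ is contractible.

Taking $X=B_k$, we see from Lemma~\ref{lem:contractible} and (T2) that $K[B_k]$ deformation retracts onto $A[B_k]\cup T_k$. By Lemma~\ref{lem:central}, $K$ is the union of $A$ and the disjoint complexes $K[B_k]$. Since $A\cap K[B_k]=A[B_k]$, these deformation retractions extend by the identity on $A$ to the one we want. The case $n=0$ is Lemma~\ref{lem:circle}. For $n\ge1$, take $X=Y$ and apply (T3).
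\end{proof}

\begin{theorem}[Adamaszek--Adams--Reddy]\label{thm:main}
Up to scale $r_2$, the Vietoris--Rips complexes of $Y$ have the following homotopy types.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & 0<r<r_1 & r=r_1 & r_1<r<r_2 & r=r_2\\ \hline
\vrcless{Y}{r} & S^1 & S^1 & S^2 & S^2\\
\vrcleq{Y}{r} & S^1 & S^2 & \bigvee^5S^2 & \bigvee^3S^2
\end{array}
\]
Moreover, for $0<r<\tilde r\le r_2$:
\begin{itemize}
\item[(a)] $\vrcless{Y}{r}\hookrightarrow\vrcless{Y}{\tilde r}$ is a homotopy equivalence if $\tilde r\le r_1$ or $r_1<r$;
\item[(b)] $\vrcleq{Y}{r}\hookrightarrow\vrcleq{Y}{\tilde r}$ is a homotopy equivalence if $\tilde r<r_1$;
\item[(c)] $\vrcleq{Y}{r}\hookrightarrow\vrcleq{Y}{\tilde r}$ has rank one on $H_2(-;\F)$, for every field $\F$, if $r_1\le r$.
\end{itemize}
\end{theorem}

\begin{proof}
On the circle $\R/\frac{2\pi}3\Z$, the function $s$ has two minima of value $r_1$, at $0$ and $\frac\pi3$, and two maxima of value $r_2$. It is strictly monotone between them. This gives the number $n$ of blocks.
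\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc}
 & 0<r<r_1 & r=r_1 & r_1<r<r_2 & r=r_2\\ \hline
\mbox{components of }\{s<r\} & 0&0&2&2\\
\mbox{points of }\{s=r\} & 0&2&4&2
\end{array}
\]
In the $<$ convention $n$ is the first row, and in the $\le$ convention it is the sum of the two rows. The homotopy types now follow from Proposition~\ref{prop:retract}.

If there are no blocks at either scale, then $K_r\hookrightarrow K_{\tilde r}$ is the inclusion $A_r\hookrightarrow A_{\tilde r}$, a homotopy equivalence by Lemma~\ref{lem:circle}. This proves (b) and the first case of (a).

In the remaining cases $T(0)$ and $T(\frac\pi3)$ lie in distinct blocks at both scales, so we may choose them as $T_1$ and $T_2$. Put $\Sigma_r=A_r\cup T_1\cup T_2$, and consider the square of inclusions
\[
\begin{array}{ccc}
\Sigma_r&\longrightarrow&K_r\\
\big\downarrow&&\big\downarrow\\
\Sigma_{\tilde r}&\longrightarrow&K_{\tilde r}.
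\end{array}
\]
The left map is a homotopy equivalence, because collapsing the contractible subcomplexes $A_r\cup T_1$ and $A_{\tilde r}\cup T_1$ turns it into the identity of $T_2/\partial T_2=S^2$. By Proposition~\ref{prop:retract}, each horizontal map is, up to homotopy equivalence, the inclusion of this sphere as a wedge summand.

In the $<$ convention there are no other summands. The horizontal maps are then homotopy equivalences, and hence so is the right map. This completes (a). In the $\le$ convention the composite $\Sigma_r\to K_{\tilde r}$ is injective on $H_2(-;\F)$, so the right map has rank at least one. It also factors through $\vrcless{Y}{\tilde r}\simeq S^2$, so its rank is at most one. This proves (c).
\end{proof}

\section{Conclusions}

Up to scale $r_2$, every two-sphere in $\vrc{Y}{r}$ comes from two ways of capping the same circle with an equilateral triangle. The persistent sphere is formed by the two smallest triangles. The four further spheres of $\vrcleq{Y}{r}$ for $r_1<r<r_2$ come from the four triangles $T(t)$ of side length exactly $r$, each of which is absorbed into a larger block as soon as the scale increases.

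The argument is tailored to the range of the theorem. For $r>r_2$ we have $s<r$ everywhere, so the blocks merge into all of $Y$ and the contraction in Lemma~\ref{lem:contractible} is no longer defined. For those scales, and for finite samples of $Y$, we refer to the general theory of cyclic graphs in \cite{AA,AAR,ACRTYY}.

\end{document}
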